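\documentclass[amsmath,amssymb,floatfix,11pt,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{hyperref}

\begin{document}
\title{\bf Sharp Area Product Inequality and Mass Formula for Charged Rotating Black Holes in Quintessence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
\textbf{ABSTRACT}
\end{center}

We study the product of the outer and inner horizon areas when matter fills the region between the horizons. For the Kerr-Newman black hole in quintessence we treat the whole range $-1\le\omega_q\le-\frac13$. Contrary to an earlier claim, the product is independent of the mass only if $\omega_q=-\frac13$ and the black hole does not rotate. The universal statement turns out to be an inequality. For metrics of Carter's form, with arbitrary radial and angular functions, we prove that non-negative energy density between the horizons implies $A_+A_-\ge(8\pi J_H)^2+(4\pi q^2)^2$, where $J_H$ is the angular momentum of the event horizon. Equality holds only for a Kerr-Newman interior. We obtain the sharp form of this inequality for a cosmological constant of either sign, and prove Hennig's conjectured area-angular momentum-charge inequality for the same metrics. We also find the modification of the rotating quintessence metric that obeys the first law. It has an exact Christodoulou-Ruffini formula and, with virtual horizons included, a mass-independent area product for every $\omega_q$ in this range. Finally, we bound both irreducible masses independently of the mass.

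\newpage

\section{Introduction}

Products of horizon areas are of interest because, when they depend only on quantized charges, they resemble the level matching condition of a two-dimensional conformal field theory \cite{Larsen,CGP}. Such mass-independent products are called universal. The basic example is the Kerr-Newman (KN) black hole, for which
\begin{equation}\label{AH}
A_+A_-=(8\pi J)^2+(4\pi q^2)^2 .
\end{equation}
Ansorg and Hennig \cite{AH} proved Eq.~(\ref{AH}) for stationary axisymmetric black holes with surrounding matter, provided that the region between the horizons is electrovacuum and the cosmological constant $\Lambda$ vanishes. For the KN-AdS solution, Hennig \cite{Hennig} found
\begin{equation}\label{Hen}
x_+x_-\Big[1-2\lambda\big(x_++x_-+q^2\big)+\lambda^2\big(x_+^2+x_+x_-+x_-^2\big)\Big]=4J^2+q^4,
\qquad x_\pm=\frac{A_\pm}{4\pi},\quad \lambda=\frac\Lambda3 .
\end{equation}
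He asked whether this relation extends to more general black holes, and conjectured that the resulting inequality for the event horizon does.

Visser \cite{Visser} showed that the product over the physical horizons often depends on the mass; see Ref.~\cite{Tello} for a recent discussion. Universality can sometimes be restored by including virtual horizons, which lie at negative or complex radii \cite{CGP}. Criteria for this are known when the metric function is a Laurent polynomial \cite{Visser,ZG}.

Kiselev's quintessence black hole \cite{Kiselev} and its rotating versions \cite{Ghosh,XW} have matter between the horizons, so the theorem of Ansorg and Hennig does not apply. Their thermodynamic products have been examined in static cases \cite{MJP,Pradhan} and perturbatively in the rotating case \cite{Xu}. For the state parameter $\omega_q=-\frac13$ and normalization factor $c$, Zakria and Afzal \cite{ZA} obtained
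\begin{equation}\label{ZA}
A_+A_-=(4\pi)^2\,\frac{4J^2+(a^2c+q^2)^2}{(1-c)^2}
\end{equation}
and concluded that the product is universal. The formula is correct, but it contains the mass through $a=J/M$.

Our goal is to find what does remain universal in the presence of matter. The main result is that Eqs.~(\ref{AH}) and (\ref{Hen}) become sharp inequalities for all black holes of Carter's form \cite{Carter} with non-negative energy density between the horizons. This class has two free functions. It contains the quintessence metrics for all $\omega_q$, their mixtures, and the G\"urses-G\"ursey metrics \cite{GG} with any non-decreasing mass function. It does not contain general distorted black holes, so our result complements that of Ref.~\cite{AH}.

In Section \ref{S2} we compute the area product for every $\omega_q$, decide when it is universal, and bound it from below. Section \ref{S3} proves the general inequality. In Section \ref{S4} we use the first law to modify the rotating metric, and derive its mass formula and universal product. Section \ref{S5} gives the area and irreducible mass bounds, and Section \ref{S6} concludes.

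\section{Kerr-Newman Black Hole in Quintessence}\label{S2}

With $z=\cos\theta$, every metric in this paper has Carter's form
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\Sigma}\big[dt-a(1-z^2)d\phi\big]^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{W}dz^2+\frac{W}{\Sigma}\big[a\,dt-x\,d\phi\big]^2,
\end{equation}
where $\Delta=\Delta(r)$, $W=W(z)$, $a\ge0$, $\phi$ has period $2\pi$, and
\begin{equation}
\Sigma=r^2+a^2z^2,\qquad x=r^2+a^2 .
\end{equation}
Horizons are roots of $\Delta$. Their area element is $x\,dz\,d\phi$, so $A_\pm=4\pi x_\pm$ and the entropies are $S_\pm=\pi x_\pm$. We write
\begin{equation}
s=r_++r_-,\qquad p=r_+r_- .
\end{equation}

The KN black hole in quintessence, obtained by the Newman-Janis algorithm \cite{XW}, has $W=1-z^2$ and
\begin{equation}\label{Delta}
\Delta=r^2-2Mr+a^2+q^2-h,\qquad h=cr^n,\qquad n=1-3\omega_q\in[2,4].
\end{equation}
We take $M>0$, $c>0$ and $a^2+q^2>0$, and put $J=aM$ as in Ref.~\cite{ZA}. By Descartes' rule of signs, which holds for real exponents, $\Delta$ has at most three positive roots counted with multiplicity. We consider non-degenerate black holes, whose two smallest positive roots $r_-<r_+$ are simple. For $n>2$ there is then also a cosmological horizon $r_c>r_+$.

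Define the positive numbers
\begin{equation}
\beta=c\,\frac{r_+^n-r_-^n}{r_+^2-r_-^2},\qquad \gamma=c\,\frac{r_+^{n-1}-r_-^{n-1}}{r_+-r_-}.
\end{equation}
Subtracting the values of $\Delta$, and then of $\Delta/r$, at the two horizons gives
\begin{equation}\label{sp}
(1-\beta)s=2M,\qquad (1-\gamma)p=a^2+q^2 .
\end{equation}
In particular $\beta,\gamma<1$. Since $x_+x_-=a^2s^2+(p-a^2)^2$, the area product is
\begin{equation}\label{prod}
A_+A_-=(4\pi)^2\bigg[\frac{4J^2}{(1-\beta)^2}+\frac{(q^2+\gamma a^2)^2}{(1-\gamma)^2}\bigg].
\end{equation}
For $n=2$ we have $\beta=\gamma=c$ and recover Eq.~(\ref{ZA}). That expression is constant in $M$ if $J=0$ and strictly decreasing otherwise.

To treat $n>2$, differentiate $\Delta(r_i)=0$ at fixed $J$, $q$ and $c$. This gives $\Delta'(r_i)\,\partial_Mr_i=2r_i+2a^2/M$. Using $\partial_Mx_i=2r_i\partial_Mr_i-2a^2/M$, we find
\begin{equation}\label{dM}
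\partial_M\ln(A_+A_-)=\frac2M\sum_{\pm}\frac{1}{\Delta'(r_\pm)}\bigg(2M+\frac{a^2h'(r_\pm)}{r_\pm^2+a^2}\bigg).
\end{equation}
Take a maximal interval of masses on which there are three simple positive roots. It is bounded, because $2M<s$ and $cr_+^{n-2}\le\beta<1$. As $M$ increases, $r_-$ and $r_c$ decrease and $r_+$ increases. No root can reach zero, since $\Delta(0)>0$. At the upper endpoint, therefore, $r_+$ and $r_c$ merge while $r_-$ stays simple. There $\Delta'(r_+)\to0^+$ and the derivative (\ref{dM}) tends to $+\infty$. The product is analytic in $M$, so it cannot be constant on any subinterval. Thus \emph{at fixed $J$, $q$ and $c$, the product $A_+A_-$ is constant on an interval of masses if and only if $\omega_q=-\frac13$ and $J=0$.}

No other radial profile restores universality. Let $h(r)$ be any smooth function independent of $M$, $a$ and $q$, and suppose that the derivative (\ref{dM}) vanishes on an open set of these parameters. Varying $a$ at fixed $M$ and $a^2+q^2$ leaves $\Delta$ unchanged. The sum in Eq.~(\ref{dM}) is then a rational function of $a^2$ that vanishes identically, and its residues at $a^2=-r_\pm^2$ give $h'(r_\pm)=0$. What remains is $\Delta'(r_+)+\Delta'(r_-)=0$, so $s=2M$ and hence $h(r_+)=h(r_-)$. Since $r_\pm$ sweep out intervals as $M$ varies, $h$ equals a single constant near both horizons, where it only shifts $q^2$.

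We next derive a mass-independent lower bound for $h=cr^n$. Equation (\ref{sp}) gives $a^2\le p-q^2$, so $x_\pm\le sr_\pm-q^2$. Together with Eq.~(\ref{prod}) and $s\ge2\sqrt p$, this yields
\[
4J^2+q^4\le x_+x_-\le ps^2-q^2s^2+q^4\le(s\sqrt p-q^2)^2 .
\]
As $s\sqrt p\ge2p>q^2$, it follows that
\begin{equation}
\tfrac12 s\sqrt p\ \ge\ M_0^2\equiv\tfrac12\Big(q^2+\sqrt{q^4+4J^2}\Big).
\end{equation}
Let $\langle\cdot\rangle$ denote the uniform average over $[r_-,r_+]$. Concavity of the logarithm on each half of this interval gives
\[
\langle\ln r\rangle\ge\tfrac14\ln r_-+\tfrac12\ln\tfrac s2+\tfrac14\ln r_+\ge\ln M_0 ,
\]
so $\langle r^{n-2}\rangle\ge M_0^{n-2}$ by Jensen's inequality. Moreover $\gamma=(n-1)c\langle r^{n-2}\rangle$, and Chebyshev's integral inequality gives $\beta=\frac n2c\langle r^{n-1}\rangle/\langle r\rangle\ge\frac n2c\langle r^{n-2}\rangle$. Substituting in Eq.~(\ref{prod}), we obtain for every $\omega_q\in[-1,-\frac13]$
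\begin{equation}\label{lower}
A_+A_-\ \ge\ \frac{(8\pi J)^2}{\big[1-\frac n2cM_0^{n-2}\big]^2}+\frac{(4\pi q^2)^2}{\big[1-(n-1)cM_0^{n-2}\big]^2}.
\end{equation}
Both brackets lie in $(0,1)$, so quintessence always raises the product above its KN value. For $n=2$ the bound is optimal, being the limit of Eq.~(\ref{ZA}) as $M\to\infty$.

\section{Area Product Inequality}\label{S3}

We now allow any real $\Lambda=3\lambda$, and any smooth functions $\Delta$ and $W$ in the metric (\ref{metric}) such that
\begin{itemize}
\item[(i)] $\Delta(r_\pm)=0$ with $0<r_-<r_+$, and $\Delta<0$ between these radii;
\item[(ii)] $W>0$ on $(-1,1)$, $W(\pm1)=0$ and $W'(\pm1)=\mp2$.
\end{itemize}
Condition (i) implies $\Delta'(r_+)\ge0$. Condition (ii) says that the axis is regular.

For any $\Delta$ and $W$, the potential $\mathcal A=-(qr/\Sigma)[dt-a(1-z^2)d\phi]$ solves the source-free Maxwell equations. It has charge $q$, radial electric field $E=q\,\partial_z(z/\Sigma)$ and energy density $q^2/(8\pi\Sigma^2)$. We define the stress tensor $T_{\mu\nu}$ of the remaining matter by
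\[
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi\big(T^{\rm em}_{\mu\nu}+T_{\mu\nu}\big).
\]
The curvature of Carter's metric is known for arbitrary metric functions \cite{Carter,HHOY}. In the orthonormal frame displayed in Eq.~(\ref{metric}) it gives $T^\mu{}_\nu={\rm diag}(-\rho,-\rho,P,P)$, with
\begin{equation}\label{Ein}
(8\pi\rho+\Lambda)\Sigma^2+q^2=LW-r\Delta'+\Delta,\qquad LY\equiv-\tfrac12\Sigma Y''+a^2(zY'-Y).
\end{equation}
Our only assumption on the matter is
\begin{itemize}
\item[(iii)] $\rho\ge0$ for $r_-\le r\le r_+$.
\end{itemize}
This follows from the weak energy condition. The pressure $P$ is unrestricted. For functions $X(z)$ and $Y(z)$, the operator $L$ obeys
\begin{equation}\label{Green}
\frac{X\,LY-Y\,LX}{\Sigma^2}=-\frac12\,\partial_z\bigg(\frac{XY'-YX'}{\Sigma}\bigg),\qquad \partial_z(LY)=-\frac12\Sigma Y''' .
\end{equation}

Define $m(r)$ and $Z(z)$ by
\begin{equation}\label{mZ}
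\Delta=f(x)-2rm(r),\qquad f(x)=x+q^2-\lambda x^2,\qquad W=1-z^2-\lambda a^2(1-z^2)^2+Z .
\end{equation}
Then $Z=Z'=0$ at $z=\pm1$, and Eq.~(\ref{Ein}) becomes
\begin{equation}\label{e}
e\equiv8\pi\rho\Sigma^2=2r^2m'+LZ .
\end{equation}
Constant $m$ and $Z=0$ give the KN-(A)dS solution. (Our $r$ and $a$ are the usual ones divided by $\sqrt\Xi$, where $\Xi$ is the usual normalization factor of $\phi$.) Quintessence adds $\frac12cr^{n-1}$ to $m$, so it has $e=(n-1)cr^n>0$.

The proof has three steps. We compute the angular momentum of the event horizon, compare $m_-=m(r_-)$ with $m_+=m(r_+)$, and combine the two results. All integrals over $z$ run from $-1$ to $1$.

The angular momentum of the event horizon is the Komar integral plus its electromagnetic part, as in Refs.~\cite{AH,GJR}. For the metric (\ref{metric}) it reads
\begin{equation}
J_H=\frac18\int\frac{g_{\phi\phi}\partial_rg_{t\phi}-g_{t\phi}\partial_rg_{\phi\phi}}{W}\,dz+\frac x2\int\mathcal A_\phi E\,dz\qquad\text{at }r=r_+ .
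\end{equation}
It equals $aM$ for KN, and its definition needs no asymptotic region. The first integrand is $2arx^2W/\Sigma^2+ax\Delta'(1-z^2)/\Sigma$. Integrating by parts with $\partial_z[(1-z^2)/\Sigma]=-2xz/\Sigma^2$, we get $J_H=aj$, where
\begin{equation}\label{j}
j=\frac{x^2}{4}\int\bigg(\frac{rW+\Delta'z^2}{\Sigma^2}+\frac{4q^2rz^2}{\Sigma^3}\bigg)dz\,\bigg|_{r=r_+}>0 .
\end{equation}
Since $Lz^2=-r^2$, Eq.~(\ref{Green}) and condition (ii) give $\int(z^2LW+r^2W)\Sigma^{-2}dz=2/x$. Multiplying Eq.~(\ref{Ein}) by $z^2/\Sigma^2$ and integrating at $r=r_+$ therefore yields
\[
r\int\frac{rW+\Delta'z^2}{\Sigma^2}\,dz=\frac2x-2\lambda-\int\frac{(q^2+e)z^2}{\Sigma^2}\,dz .
\]
We insert this in Eq.~(\ref{j}). The charge terms combine into a total derivative, because $z^2(4r^2-\Sigma)/\Sigma^3=\partial_z(z^3/\Sigma^2)$. With $f(x_+)=2r_+m_+$, the result is
\begin{equation}\label{D}
m_+=j+D,\qquad D=\frac{x_+^2}{4r_+}\int\frac{z^2e_+}{\Sigma_+^2}\,dz\ge0 ,
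\end{equation}
where the subscript $+$ means evaluation at $r_+$. In particular $m_+>0$. We also have $m_->0$, because $f(x)/x$ is positive if $\lambda\le0$ and decreasing if $\lambda>0$.

For the second step, average Eq.~(\ref{e}) over $[r_-,r_+]$ with the probability measure $p\,dr/[(r_+-r_-)r^2]$. The mean of $r^2$ is $p$, so the average is
\begin{equation}\label{ebar}
\bar e(z)=\mu+L_0Z\ge0,\qquad \mu=\frac{2p\,(m_+-m_-)}{r_+-r_-}.
\end{equation}
Here $L_0$ is $L$ with $\Sigma$ replaced by $\Sigma_0=p+a^2z^2$. We must eliminate the unknown function $Z$, whose contribution has no definite sign. Put
\begin{equation}
x_0=p+a^2,\qquad u=\sqrt{\Sigma_0/x_0}\in(0,1],\qquad U=\frac zu,\qquad V=\frac{x_0z(1-u)}{\Sigma_+}.
\end{equation}
These functions satisfy $U(\pm1)=\pm1$, $V(\pm1)=0$ and $\Sigma_0U+\Sigma_+V=x_0z$. We also have $\bar e'=-\frac12\Sigma_0Z'''$, $e_+'=-\frac12\Sigma_+Z'''$ and $\bar e(\pm1)=\mu-\frac12x_0Z''(\pm1)$. Integration by parts gives
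\begin{equation}\label{key}
\int\big(U'\bar e+V'e_+\big)dz=\bar e(1)+\bar e(-1)+\frac{x_0}{2}\int zZ'''dz=2\mu ,
\end{equation}
since $\int zZ'''dz=Z''(1)+Z''(-1)$. From $u'=a^2z/(x_0u)$ and $a^2z^2=x_0u^2-p$ we compute
\begin{equation}
U'=\frac{p}{x_0u^3}>0,\qquad V'=\frac{K-a^2x_+z^2}{\Sigma_+^2},\qquad K=x_0r_+^2(1-u)^2+p\,\Sigma_+\frac{1-u}{u}\ge0 .
\end{equation}
The negative term of $V'$ reproduces the integral $D$ in Eq.~(\ref{D}). Hence Eq.~(\ref{key}) reads
\begin{equation}\label{N}
2\mu+\frac{4a^2r_+}{x_+}D=N,\qquad N\equiv\int\bigg(U'\bar e+\frac{Ke_+}{\Sigma_+^2}\bigg)dz\ge0 .
\end{equation}
Solving for $m_-$ and using $m_+=j+D$, we obtain the exact relation
\begin{equation}\label{mminus}
r_-m_-=r_-j+BD-\frac{r_+-r_-}{4r_+}N,\qquad B=r_-+\frac{a^2(r_+-r_-)}{x_+}=\frac{r_+x_0}{x_+}.
\end{equation}
Clearly $B\ge r_-$. Also $B^2/x_-\le r_+^2/x_+$, because $x_+x_--x_0^2=a^2(r_+-r_-)^2\ge0$.

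For the last step, introduce
\begin{equation}\label{calM}
\mathcal M^2(x)=\frac{f(x)^2+4J_H^2}{4x}=\frac14\bigg[\frac{4J_H^2+q^4}{x}+2q^2+(1-2\lambda q^2)x-2\lambda x^2+\lambda^2x^3\bigg].
\end{equation}
At the horizons, $\mathcal M^2(x_\pm)=j^2+r_\pm^2(m_\pm^2-j^2)/x_\pm$. Since $0<r_-m_-\le r_-j+BD$, with $j>0$ and $D\ge0$,
\begin{equation}\label{chain}
\mathcal M^2(x_-)-j^2\le\frac{2r_-BjD+B^2D^2}{x_-}\le\frac{B^2}{x_-}\big(2jD+D^2\big)\le\frac{r_+^2}{x_+}\big(m_+^2-j^2\big)=\mathcal M^2(x_+)-j^2 .
\end{equation}
Equality requires $N=0$. As $U'>0$, this forces $\bar e=0$, and so $\rho=0$ between the horizons. Equations (\ref{Green}) and (\ref{e}) then give $Z'''=0$. The boundary conditions imply $Z=0$, and hence $m'=0$. Conversely, $\rho=0$ gives $D=N=0$ and equality throughout.

Dividing $\mathcal M^2(x_+)-\mathcal M^2(x_-)\ge0$ by $x_+-x_-$, we arrive at our main result.

\medskip
\noindent\textbf{Theorem.} \emph{For any real $\Lambda=3\lambda$, every black hole (\ref{metric}) satisfying (i)--(iii) obeys
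\begin{equation}\label{main}
x_+x_-\Big[1-2\lambda\big(x_++x_-+q^2\big)+\lambda^2\big(x_+^2+x_+x_-+x_-^2\big)\Big]\ \ge\ 4J_H^2+q^4 ,
\end{equation}
where $x_\pm=A_\pm/4\pi$. In particular, for $\Lambda=0$,
\begin{equation}\label{main0}
A_+A_-\ge(8\pi J_H)^2+(4\pi q^2)^2,\qquad S_+S_-\ge\pi^2\big(4J_H^2+q^4\big).
\end{equation}
Equality holds if and only if the region between the horizons is that of the KN, KN-dS or KN-AdS solution, according to the sign of $\Lambda$.}
\medskip

Neither the mass nor any parameter of the matter appears in these inequalities. Condition (iii) cannot be dropped: Eq.~(\ref{ZA}) with $a=0$, $q\ne0$ and $c<0$ violates the bound (\ref{main0}).

\section{Mass Formula}\label{S4}

We return to $\Lambda=0$, $W=1-z^2$ and $J=aM$. The static solution fixes the function $h$ in Eq.~(\ref{Delta}) only at $a=0$, so we now let $h=h(r,a)$ with $h(r,0)=cr^n$. The temperature, angular velocity and electric potential of a horizon are
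\begin{equation}
T=\frac{\Delta'}{4\pi x},\qquad\Omega=\frac ax,\qquad\Phi=\frac{qr}{x}.
\end{equation}
At fixed $c$, the variation of $\Delta=0$ is $\Delta'dr=2r\,dM-2q\,dq+(\partial_ah-2a)da$. We substitute this, and $\Delta'=2r-2M-\partial_rh$, in $T\,dS=\Delta'(r\,dr+a\,da)/(2x)$. The result is
\begin{equation}\label{first}
dM=T\,dS+\Omega\,dJ+\Phi\,dq+\frac{a\,\partial_rh-r\,\partial_ah}{2x}\,da .
\end{equation}
For $h=cr^2$ the last term is the additional $da$ term of Ref.~\cite{ZA}. Since $a=J/M$ is not an independent charge, it represents a failure of the usual first law.

Every $r>0$ is a root of $\Delta$ for some real $M$. The last term therefore vanishes at all horizons of the family exactly when $h$ is constant on the arcs $r^2+a^2={\rm const}$. The static limit then singles out
\begin{equation}\label{new}
\Delta=r^2-2Mr+a^2+q^2-c\,(r^2+a^2)^{(1-3\omega_q)/2}.
\end{equation}
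We call this the modified metric. The idea of using the first law to force a dependence on $r^2+a^2$ is due to Chen \emph{et al.} \cite{Chen}, who applied it to a running Newton coupling; see also Ref.~\cite{FL}.

At a horizon of the modified metric, $2Mr=x+q^2-cx^{n/2}$. Squaring and using $r^2=x-J^2/M^2$, we find
\begin{equation}\label{mass}
M^2=\frac{\big(x+q^2-cx^{n/2}\big)^2+4J^2}{4x},\qquad x=\frac{A}{4\pi}.
\end{equation}
Unlike the mass formula of Ref.~\cite{ZA}, the right side does not contain $a$. Assigning length dimensions $2,2,1,2-n$ to $S,J,q,c$, Euler's theorem gives the Smarr relation
\begin{equation}
M=2TS+2\Omega J+\Phi q+(2-n)\Psi c,\qquad\Psi=\frac{\partial M}{\partial c}=-\frac12\,r\,x^{n/2-1}.
\end{equation}

For $\omega_q=-\frac13$, Eq.~(\ref{mass}) is a quadratic equation for $x$ with roots $x_\pm$. The product over the two physical horizons is thus universal:
\begin{equation}\label{univ2}
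A_+A_-=\frac{(8\pi J)^2+(4\pi q^2)^2}{(1-c)^2}.
\end{equation}
Table \ref{tab} compares the two metrics.

\begin{table}[h!]
\caption{The product $(1-c)^2A_+A_-/(4\pi)^2$ at $\omega_q=-\frac13$ for Kerr, Reissner-Nordstr\"om (RN) and KN black holes in quintessence.}\label{tab}
{\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Metric & Kerr & RN & KN\\ \hline
Newman-Janis, Eq.~(\ref{Delta}) & $4J^2+c^2J^4/M^4$ & $\ q^4\ $ & $4J^2+(q^2+cJ^2/M^2)^2$\\
Modified, Eq.~(\ref{new}) & $4J^2$ & $q^4$ & $4J^2+q^4$\\ \hline
\end{tabular}}
\end{table}

For $\omega_q<-\frac13$ we include the cosmological and virtual horizons, as in Ref.~\cite{CGP}. Writing $x={\rm e}^w$, the horizons are the zeros $w_i$ of
\begin{equation}
F(w)=\big({\rm e}^w+q^2-c\,{\rm e}^{nw/2}\big)^2+4J^2-4M^2{\rm e}^w .
\end{equation}
Each zero determines one root $r=({\rm e}^w+q^2-c\,{\rm e}^{nw/2})/(2M)$ of $\Delta$, on the corresponding sheet of $x^{n/2}$. If $n/2=l/k$ in lowest terms, there are $k$ distinct sheets, and $F$ is a polynomial of degree $2l$ in $x^{1/k}$. Its leading coefficient is $c^2$ and its constant term is $4J^2+q^4$. Vieta's formula gives
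\begin{equation}\label{univQ}
\prod_{i=1}^{2l}\frac{A_i}{4\pi}=\bigg(\frac{4J^2+q^4}{c^2}\bigg)^{k}.
\end{equation}

For irrational $\omega_q$ there are infinitely many sheets, and we compute the product per sheet. We use the contour argument of Littlewood's lemma \cite{Titchmarsh}, which is standard for exponential sums. Write $w=\xi+i\eta$ and fix a small $\epsilon>0$. Choose $b$ so that $|F/(c^2{\rm e}^{nw})-1|<\epsilon$ for $\xi\ge b$ and $|F/(4J^2+q^4)-1|<\epsilon$ for $\xi\le-b$. All zeros then lie in $|\xi|<b$. On a rectangle $|\xi|\le b$, $|\eta|\le\tau$ whose boundary avoids the zeros, the residue theorem gives
\[
2\pi\sum_{|\eta_i|<\tau}\xi_i={\rm Im}\oint w\,\frac{F'}{F}\,dw=\oint\big(\xi\,d\arg F-\ln|F|\,d\eta\big).
\]
On a horizontal side, ${\rm Re}\,F$ is a real combination of at most six exponentials in $\xi$. It has at most five zeros or vanishes identically, so $\arg F$ stays in an interval of length $6\pi$. After integration by parts, these sides contribute $O(b)$ uniformly in $\tau$. The right side contributes $2nb\tau-2\tau(nb+\ln c^2)$ and the left side $2\tau\ln(4J^2+q^4)$, each with an error $O(b+\epsilon\tau)$. Divide by $2\tau$, let $\tau\to\infty$ and then $\epsilon\to0$. We obtain
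\begin{equation}\label{univR}
\lim_{\tau\to\infty}\bigg(\prod_{|\eta_i|<\tau}\frac{|A_i|}{4\pi}\bigg)^{\pi/\tau}=\frac{4J^2+q^4}{c^2}.
\end{equation}
The strip $|\eta|<\tau$ covers $\tau/\pi$ sheets. Thus \emph{for the modified metric with any real $\omega_q<-\frac13$, the area product per sheet is independent of the mass.}

The modification has a price. Equation (\ref{e}) gives $8\pi\rho\Sigma^2=cx^{n/2-1}[(n-1)r^2-a^2]$, which is negative for $r<a/\sqrt{n-1}$. For $M>0$, however, this region lies inside the event horizon. Indeed, at $r=r_+$,
\[
0\le r\Delta'-\Delta\le(r^2-a^2)\big(1-cx^{n/2-1}\big)-q^2 .
\]
If $r_+<a$, this implies $cx_+^{n/2}\ge x_++q^2$, that is, $M\le0$. Hence $r_+\ge a$, and $\rho\ge0$ on and outside the event horizon. Note also that for both quintessence metrics, $J=aM$ differs in general from the horizon quantity $J_H$.

\section{Christodoulou's Irreducible Mass Bound}\label{S5}

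The irreducible mass \cite{CR} of a horizon is $M_{{\rm irr},\pm}=\sqrt{A_\pm/16\pi}=\frac12\sqrt{x_\pm}$. For the modified metric, Eq.~(\ref{mass}) is the Christodoulou-Ruffini formula
\begin{equation}
M^2=\bigg(M_{{\rm irr},\pm}+\frac{q^2}{4M_{{\rm irr},\pm}}-\frac c2\big(2M_{{\rm irr},\pm}\big)^{-3\omega_q}\bigg)^2+\frac{J^2}{4M_{{\rm irr},\pm}^2}.
\end{equation}

Next consider the Newman-Janis metric (\ref{Delta}) with $2<n\le4$, and put $R=[(n-1)c]^{-1/(n-2)}$. The condition $\Delta'(r_+)\ge0$ reads $a^2+q^2\le r_+^2[1-(r_+/R)^{n-2}]$. It implies $r_+\le R$ and
\[
x_++q^2\le r_+^2\big[2-(r_+/R)^2\big]\le R^2 .
\]
Combining this with the inequality (\ref{lower}), we get
\begin{equation}
\frac12\sqrt{\frac{4J^2+q^4}{R^2-q^2}}\ \le\ M_{{\rm irr},-}\ <\ M_{{\rm irr},+}\ \le\ \frac12\sqrt{R^2-q^2}.
\end{equation}
Both bounds are independent of the mass. For $\omega_q<-\frac13$, quintessence therefore keeps the inner horizon from becoming arbitrarily small at fixed $J$ and $q$. For KN, in contrast, $A_-\to0$ as $M\to\infty$.

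Finally, consider any black hole of Section \ref{S3}. The function $X=r^2-a^2z^2$ satisfies $LX=0$ and $\int X\Sigma^{-2}dz=2/x$. By Eq.~(\ref{Green}), $\int X\,LZ\,\Sigma^{-2}dz=0$. Equations (\ref{e}) and (\ref{D}) then give, at $r=r_+$,
\[
\frac{4r^2m'}{x}=\int\frac{(r^2-a^2z^2)\,e}{\Sigma^2}\,dz\ge-\frac{4a^2rD}{x^2}.
\]
Since $\Delta'=2[rf'(x)-m-rm']\ge0$ there, we have $r_+f'(x_+)\ge m_+-a^2D/x_+$. Define
\[
g(x)=4x^2\,\frac{d\mathcal M^2}{dx}=2xff'-f^2-4J_H^2 .
\]
Using $f(x_+)=2r_+m_+$, we find $g(x_+)\ge4a^2(m_+^2-m_+D-j^2)=4a^2jD\ge0$. Written out, this is
\begin{equation}\label{outer}
4J_H^2+q^4\ \le\ x_+^2\big(1-2\lambda q^2-4\lambda x_++3\lambda^2x_+^2\big),\qquad x_+=4M_{{\rm irr},+}^2 .
\end{equation}
The derivation uses $\rho\ge0$ only on the event horizon. For $\Lambda\ge0$, this inequality is known for axisymmetric stable marginally trapped surfaces under the dominant energy condition \cite{GJR,GRS,BK}. For $\Lambda<0$ it is the inequality conjectured by Hennig, Eq.~(24) of Ref.~\cite{Hennig}, which is thereby proved for metrics of Carter's form.

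The Theorem adds a bound on the inner horizon. For $\Lambda=0$ it is
\begin{equation}
M_{{\rm irr},-}\ \ge\ \frac{\sqrt{4J_H^2+q^4}}{4M_{{\rm irr},+}}.
\end{equation}
For $\Lambda>0$ and $4J_H^2+q^4>0$, the outer horizon can be eliminated as well. From $g(x_+)\ge0$ and $f(x_+)>0$ we get $f'(x_+)>0$, so $x_+<1/(2\lambda)$. The quartic $g$ is negative at $0$ and at $1/(2\lambda)$, and positive at $\pm\infty$. Counting multiplicity, it therefore has exactly two roots $x_1\le x_2$ in $(0,1/(2\lambda))$, and $x_1\le x_+\le x_2$.

The function $\mathcal M^2$ decreases from $+\infty$ on $(0,x_1]$ and increases on $[x_1,x_2]$. Let $x_*\in(0,x_1]$ be the unique solution of $\mathcal M^2(x_*)=\mathcal M^2(x_2)$. The inequality (\ref{chain}) gives $\mathcal M^2(x_-)\le\mathcal M^2(x_+)\le\mathcal M^2(x_2)$, and hence
\begin{equation}
\tfrac12\sqrt{x_*}\ \le\ M_{{\rm irr},-}\ <\ M_{{\rm irr},+}\ \le\ \tfrac12\sqrt{x_2}.
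\end{equation}
These bounds depend only on $J_H$, $q$ and $\Lambda$. Both are attained by the KN-dS solution with $m=\mathcal M(x_2)$ and $a=J_H/m$, whose event and cosmological horizons coincide.

\section{Conclusion}\label{S6}

The product of the inner and outer horizon areas of the usual rotating black hole in quintessence depends on the mass for every $\omega_q\in[-1,-\frac13]$. The universal relation that survives is the inequality (\ref{main}). It holds for every black hole of Carter's form satisfying (i)--(iii), for any cosmological constant, and is saturated only by a KN-(A)dS interior. It yields sharp lower bounds on the irreducible mass of the inner horizon, and the same method proves Hennig's conjectured inequality in this class.

Exact universality is recovered for the metric (\ref{new}) selected by the first law. It holds for the two physical horizons at $\omega_q=-\frac13$, and for the full set of horizons at every smaller $\omega_q$. Our proof of the inequality (\ref{main}) relies on the separable form of the metric. Whether a version of it holds for distorted black holes with matter between the horizons remains open.

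\end{document}
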